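# Weak η production off the nucleon for an arbitrary axial current

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged-current η production by neutrinos and antineutrinos is treated without a model for the axial current. We find the exact set of rates compatible with η electroproduction, the partial conservation of the axial current (PCAC) and coupled-channel unitarity. The result includes all partial waves and the lepton mass, and holds for arbitrary fluxes. Each cross section has a positive, optimal lower bound, and the $\nu$ and $\bar\nu$ cross sections together fill a parabolic region fixed by two integrals. Their position in this region depends strongly on an $N\to N^*(1535)$ form factor that isobar models omit. We show that no symmetry forbids this form factor and that it carries the leading axial amplitude at large $N_c$.

## I. Introduction

Photo- and electroproduction of η mesons are well measured, and MicroBooNE has now measured the weak process on argon [1]. The weak reaction isolates the $N^*(1535)$, contributes to the background in proton decay searches, and tests event generators above the Δ. After early studies [2,3], Rafi Alam, Alvarez-Ruso, Sajjad Athar and Vicente Vacas computed it from Born terms and two $S_{11}$ resonances, and found measurable cross sections [4]. Later work added coupled-channel unitarity [5], further resonances [6] and nuclear effects [7]. Refs. [4–7] take the vector current from electromagnetic data and normalize the axial current with PCAC. The rest of the axial current is assumed, so it has been unclear how much of each prediction follows from the data.

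Here we settle this question. We determine all the rates allowed by the vector current and the divergence of the axial current, and construct unitary amplitudes that approach every allowed value. The conclusion of Ref. [4] that the reaction is measurable then needs no axial assumption. We also identify the resonance coupling that PCAC leaves free. It is absent from Refs. [4,6,7], and was set to zero on grounds of G-parity in Ref. [8].

The closest earlier bounds that we know come from the first neutral-current analyses [9]. There one writes $\sigma_{\nu,\bar\nu}=\sigma_V+\sigma_A\pm\sigma_I$, takes $\sigma_V$ from electroproduction, and uses $\sigma_I^2\le4\sigma_V\sigma_A$. We borrow this combination of electroproduction and positivity. That inequality alone allows either cross section to vanish, and we replace it by the optimal one.

Section II gives the cross section, the admissible axial currents and the general $S_{11}$ vertex. Section III contains the theorem, its consequences and our conclusions.

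## II. Formalism

We consider

$$\nu_l(k)+n(p)\to l^-(k')+p+\eta,\qquad \bar\nu_l(k)+p(p)\to l^+(k')+n+\eta \tag{1}$$

on unpolarized nucleons of mass $M$, at lowest electroweak order and with exact isospin symmetry. The lepton mass is $m$. In the laboratory the beam energy is $E$ and $q=k-k'=(\omega,0,0,|\mathbf q|)$. We use $Q^2=-q^2$ and $K=(W^2-M^2)/2M=\omega-Q^2/2M$, where $W$ is the $\eta N$ mass.

The hadronic current is $J^\mu=V^\mu-A^\mu$. By charge symmetry it is the same for both reactions. Isospin gives $V^\mu=J^\mu_{{\rm em},p}-J^\mu_{{\rm em},n}$ and $q\cdot V=0$. We write $J_\lambda=\epsilon_\lambda\cdot J$, with

$$\epsilon_\pm=\frac{(0,1,\pm i,0)}{\sqrt2},\qquad \epsilon_0=\frac{(|\mathbf q|,0,0,\omega)}{Q},\qquad \epsilon_s=\frac qQ. \tag{2}$$

At fixed $(K,Q^2)$ these amplitudes depend on the η direction and the nucleon spins. Let $\langle X,Y\rangle$ be the spin-averaged phase-space integral of ${\rm Re}\,X^*Y$. We normalize it so that, for the electromagnetic current, $\|J_\pm\|^2$ and $\|J_0\|^2$ are the virtual-photon cross sections $\sigma_T$ and $\sigma_L$ in Hand's convention. With $V_T=V_-$ and $A_T=-A_-$, the inputs are

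$$T=\|V_T\|^2,\qquad L=\|V_0\|^2,\qquad D=\|A_s\|^2. \tag{3}$$

The proton and neutron electroproduction amplitudes give $T$ and $L$. PCAC with pion-pole dominance gives $D$ from $\pi N\to\eta N$, but any prescribed divergence may be used below. The unknowns are $A_T$ and $A_0$.

**Cross section.** The helicity decomposition is standard [10], and we derive the form we need. We start from

$$\frac{d\sigma}{dK\,dQ^2}=\frac{G_F^2|V_{ud}|^2}{4\pi E^2}\,\ell^{\mu\nu}W_{\mu\nu},\qquad
\ell^{\mu\nu}=k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\pm i\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta,$$

where $W_{\lambda\lambda}=K\|J_\lambda\|^2/4\pi^2\alpha$. Define

$$\delta=\frac{m^2}{Q^2},\qquad u,v=1-(1+\delta)\frac{\omega\mp|\mathbf q|}{2E}. \tag{4}$$

From $k^2=0$ and $k\cdot k'=-k\cdot q=(1+\delta)Q^2/2$ we obtain

$$z\equiv k\cdot\epsilon_0=\frac{QE}{|\mathbf q|}\frac{u+v}2,\qquad (1+\delta)Q=\frac{QE}{|\mathbf q|}(u-v),\qquad k_\perp^2=\frac{Q^2E^2}{|\mathbf q|^2}\,uv.$$

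In the physical region $u>v\ge0$. For neutrinos,

$$\ell_{\mp\mp}=k_\perp^2+k\cdot k'\pm Qz,\quad \ell_{00}=2z^2-k\cdot k',\quad \ell_{0s}=-\delta Qz,\quad \ell_{ss}=\delta\,k\cdot k'.$$

For antineutrinos $\ell_{++}$ and $\ell_{--}$ are exchanged.

Invariance under rotations about $\mathbf q$ removes the interference between different helicities. The reflection $y\to-y$ preserves the scalar product. It maps $V_-\to V_+$, $A_-\to-A_+$, $V_0\to V_0$ and $A_{0,s}\to-A_{0,s}$. Hence $\|J_\mp\|=\|V_T\pm A_T\|$, and $V_0$ is orthogonal to $A_0$ and $A_s$. The $0s$ term acquires a further sign from $\epsilon_s^2=-1$. The result is

$$\frac{d\sigma_{\nu,\bar\nu}}{dK\,dQ^2}=\Gamma\Big[a\,(T+\|A_T\|^2)\pm2b\langle V_T,A_T\rangle+c\,(L+\|A_0\|^2)+2d\langle A_0,A_s\rangle+eD\Big], \tag{5}$$

with

$$\Gamma=\frac{CKQ^2}{(1+\delta)|\mathbf q|^2},\qquad C=\frac{G_F^2|V_{ud}|^2}{16\pi^3\alpha},\qquad a=u^2+v^2+2\delta uv,\qquad b=u^2-v^2,$$

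$$c=2uv+\tfrac\delta2(u+v)^2,\qquad d=\tfrac\delta2(u^2-v^2),\qquad e=\tfrac\delta2(u-v)^2.$$

A *rate* is an integral of Eq. (5) with a bounded weight $w(E,K,Q^2)\ge0$, at one energy or over a finite range of energies. This covers any flux and any cut on the lepton energy and scattering angle. The hadronic amplitudes do not depend on $E$, so

$$R=\int_\Omega dK\,dQ^2\Big[\bar a\,(T+\|A_T\|^2)+2\bar b\langle V_T,A_T\rangle+\bar c\,(L+\|A_0\|^2)+2\bar d\langle A_0,A_s\rangle+\bar eD\Big]. \tag{6}$$

Here $\bar a=\int dE\,w\,\Gamma a$, and likewise for the other coefficients, with the sign of the beam included in $\bar b$. For $m>0$ the region Ω is compact and excludes $Q^2=0$, because $v\ge0$ implies $Q^2\ge m^2K/E$.

**Admissible currents.** Unitarity and time reversal impose the coupled-channel Watson relation

$$\mathcal F=\mathcal S\,\mathcal F^*. \tag{7}$$

Here $\mathcal S$ is the strong S-matrix at given angular momentum, and $\mathcal F$ lists the partial-wave amplitudes into all channels for given initial helicities. The relation has the same form for every $V_\lambda$ and $A_\lambda$. Indeed, all these operators are invariant under time reversal followed by a rotation by π about the $y$ axis.

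Let $\hat A^\mu$ be a reference axial current with the prescribed divergence, for example the true one. We assume that $V$ and $\hat A$ obey Eq. (7) and are bounded on Ω. We call $A^\mu$ *admissible* if it is a covariant axial vector, has the same divergence, obeys Eq. (7), and has no singularities beyond those of $V$ and $\hat A$. Such a current also satisfies Adler's theorem [11], by which the divergence fixes the forward cross section for a massless lepton. Crossing symmetry and high-energy behavior are not imposed.

**Lemma.** *Let $g$ and $g'$ be bounded real measurable functions on Ω. Any finite set of rates computed with*

$$A_T=g\,V_T,\qquad A_0=g'A_s \tag{8}$$

*is a limit of rates of admissible currents.*

*Proof.* Put $h^\mu{}_\sigma=i\epsilon^{\mu\nu\rho}{}_\sigma\,p_\nu q_\rho$ and $\tilde p^\mu=Q^2p^\mu+(p\cdot q)q^\mu$. For real polynomials $f_i(K,Q^2)$ define, in every hadronic channel,

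$$A^\mu=\hat A^\mu+f_1(hV)^\mu+f_2(h^2\hat A)^\mu+\tilde p^\mu\Big[f_3\,\tilde p\cdot\hat A+f_4\,(Q^2+m_\pi^2)\,q\cdot\hat A\Big]. \tag{9}$$

The added terms are conserved axial vectors with polynomial coefficients. The factor $Q^2+m_\pi^2$ keeps the pion pole out of them.

The matrix $h$ has eigenvalues $\pm M|\mathbf q|$ on the two transverse polarizations and annihilates $\epsilon_0$ and $\epsilon_s$. Also $\tilde p=M|\mathbf q|Q\,\epsilon_0$. Therefore

$$A_T=\pm M|\mathbf q|f_1V_T+(1+M^2|\mathbf q|^2f_2)\hat A_T,$$

$$A_0=(1+M^2|\mathbf q|^2Q^2f_3)\hat A_0+M|\mathbf q|Q^2(Q^2+m_\pi^2)f_4\,A_s.$$

These are real, channel-independent combinations of solutions of Eq. (7), so $A$ is admissible. The factors multiplying the $f_i$ are continuous and nonzero on Ω. Thus Eq. (8) corresponds to bounded functions $f_i$. Polynomials approximate these in $L^2(\Omega)$, and Eq. (6) is continuous in that norm. ∎

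**The $S_{11}$ vertex.** The general axial transition to a $\frac12^-$ state of mass $M_R$ has three form factors [8]:

$$A^\mu=\bar u_R\Big[F_A\gamma^\mu+\frac{F_T}{2M}\,i\sigma^{\mu\nu}q_\nu+\frac{F_P}{M}\,q^\mu\Big]u_N. \tag{10}$$

Let $Q_\pm=(M_R\pm M)^2+Q^2$. The Gordon identity replaces $i\sigma^{\mu\nu}q_\nu$ by $(M_R+M)\gamma^\mu-(2p+q)^\mu$. Up to phases, the nonzero spinor products are

$$\bar u_Ru_N=\sqrt{Q_+},\qquad \bar u_R\,\gamma\cdot\epsilon_\pm\,u_N=\sqrt{2Q_-},\qquad \bar u_R\,\gamma\cdot\epsilon_0\,u_N=\frac{(M_R+M)\sqrt{Q_-}}{Q}.$$

With $2p\cdot\epsilon_0=\sqrt{Q_+Q_-}/Q$, the helicity amplitudes of the vertex are

$$\begin{aligned}
A_T&=\sqrt{2Q_-}\,\Big[F_A+\frac{M_R+M}{2M}F_T\Big],\\
A_0&=\frac{\sqrt{Q_-}}{Q}\Big[(M_R+M)F_A-\frac{Q^2}{2M}F_T\Big],\\
A_s&=\frac{\sqrt{Q_+}}{Q}\Big[(M_R-M)F_A-\frac{Q^2}{M}F_P\Big].
\end{aligned} \tag{11}$$

PCAC constrains $A_s$, which does not contain $F_T$. It therefore leaves $A_T$ free even at $Q^2=0$.

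## III. Results and Discussion

Take finitely many rates $R_j$, with any beams, flavors, fluxes and lepton cuts. For real $\lambda_j$ the combination $\sum_j\lambda_jR_j$ has the form (6). In terms of its coefficients define

$$B(\lambda)=\int_\Omega dK\,dQ^2\Big[\Big(\bar a-\frac{\bar b^2}{\bar a}\Big)T+\bar c\,L+\Big(\bar e-\frac{\bar d^2}{\bar c}\Big)D\Big] \tag{12}$$

if $\bar a,\bar c\ge0$ almost everywhere, and $B=-\infty$ otherwise. A quotient with zero denominator is $0$ if its numerator vanishes and $+\infty$ if it does not.

**Theorem.** *Let $T$ and $D$ be positive almost everywhere on Ω. The numbers $R_j$ are rates of an admissible current, or limits of such rates, if and only if*

$$\sum_j\lambda_jR_j\ge B(\lambda)\qquad\text{for all real }\lambda. \tag{13}$$

*Proof.* If $B$ is finite, completing the squares in Eq. (6) gives

$$\sum_j\lambda_jR_j=B+\int_\Omega\Big[\bar a\,\Big\|A_T+\frac{\bar b}{\bar a}V_T\Big\|^2+\bar c\,\Big\|A_0+\frac{\bar d}{\bar c}A_s\Big\|^2\Big]. \tag{14}$$

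This proves necessity.

For sufficiency, let $\mathcal C$ be the closure of the set of vectors $(R_j)$ obtained from Eq. (8). By the Lemma, all its points are limits of admissible rates.

The set $\mathcal C$ is convex. To see this, take two choices of $(g,g')$ and $0<s<1$. Divide Ω into alternating strips of relative widths $s$ and $1-s$, and use one choice on each family of strips. As the strips become thin, the indicator function of the first family tends weakly to $s$. The rates then tend to the corresponding convex combination.

For the currents (8), the part of the integrand of $\sum_j\lambda_jR_j$ that depends on $g$ and $g'$ is

$$T(\bar ag^2+2\bar bg)+D(\bar cg'^2+2\bar dg').$$

Minimize it pointwise over $|g|,|g'|\le\Lambda$ and let $\Lambda\to\infty$. Monotone convergence gives $\inf_{\mathcal C}\sum_j\lambda_jR_j=B(\lambda)$, including the cases with $B=-\infty$. A closed convex set is the intersection of the closed half-spaces containing it, so $\mathcal C$ is exactly the set (13). ∎

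**Optimal lower bound.** For a single rate, Eq. (12) is the greatest lower bound. At fixed energy we have $a^2-b^2=4uv(u+\delta v)(v+\delta u)$ and $ce-d^2=\delta uv(u-v)^2$. Thus, for each beam separately,

$$\frac{d\sigma_{\nu,\bar\nu}}{dK\,dQ^2}\ge\Gamma\Big[\frac{4uv(u+\delta v)(v+\delta u)}{a}\,T+cL+\frac{\delta uv(u-v)^2}{c}\,D\Big]. \tag{15}$$

The last term is nonnegative, and dropping it gives a bound that does not use PCAC. For $m\to0$,

$$\frac{d\sigma_{\nu,\bar\nu}}{dK\,dQ^2}\ge\Gamma a\,(\varepsilon^2T+\varepsilon L),\qquad \varepsilon=\frac{2uv}{u^2+v^2}, \tag{16}$$

where ε is the usual virtual-photon polarization. The vector current alone contributes $\Gamma a(T+\varepsilon L)$. The axial current can therefore cancel at most the fraction $1-\varepsilon^2$ of the transverse part. At fixed $K$ and $Q^2$ this fraction vanishes as $E$ grows.

**The two beams together.** Let $\sigma_\nu$ and $\sigma_{\bar\nu}$ be rates with the same weight, such as total cross sections at one energy. Let $\sigma_0$ be their common bound (12), and put

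$$\Delta=\int_\Omega\frac{\bar b^2}{\bar a}\,T,\qquad \sigma_1=\sigma_0+\Delta.$$

For $m\to0$, $\sigma_1$ is the vector contribution $\sigma_V$.

**Corollary.** *The closure of the set of admissible pairs is exactly*

$$(\sigma_\nu-\sigma_{\bar\nu})^2\le8\,(\sigma_1-\sigma_0)\,(\sigma_\nu+\sigma_{\bar\nu}-2\sigma_1). \tag{17}$$

*Proof.* With $\bar b$ taken for neutrinos, set

$$X=\big(\sqrt{\bar a}\,A_T,\ \sqrt{\bar c}\,(A_0+\bar dA_s/\bar c)\big),\qquad Y=\big(\bar bV_T/\sqrt{\bar a},\ 0\big),$$

and include the integral over Ω in the norm. Equation (14) reads $\sigma_{\nu,\bar\nu}=\sigma_0+\|X\pm Y\|^2$, with $\|Y\|^2=\Delta$. Hence

$$\sigma_\nu-\sigma_{\bar\nu}=4\langle X,Y\rangle,\qquad \sigma_\nu+\sigma_{\bar\nu}-2\sigma_1=2\|X\|^2,$$

and the Schwarz inequality gives Eq. (17).

Conversely, take $g=s\,\bar b/\bar a$ and $g'=s'-\bar d/\bar c$ with constants $s,s'$. These functions are bounded, since $b\le a$ and $d\le c$. They give

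$$\sigma_{\nu,\bar\nu}=\sigma_0+(s\pm1)^2\Delta+s'^2\int_\Omega\bar cD.$$

At $s'=0$ this traces the boundary of the region (17), and varying $s'$ fills the interior. ∎

The inequality $\sigma_I^2\le4\sigma_V\sigma_A$ is Eq. (17) with $\sigma_0$ replaced by zero. The true parabola is narrower by the factor $\sqrt{1-\sigma_0/\sigma_1}$. It is unbounded, so no upper limit or central value follows from these inputs alone. Once one beam is measured, however, the other is bounded on both sides:

$$\big(\sqrt{\sigma_\nu-\sigma_0}-2\sqrt\Delta\big)^2\le\sigma_{\bar\nu}-\sigma_0\le\big(\sqrt{\sigma_\nu-\sigma_0}+2\sqrt\Delta\big)^2. \tag{18}$$

The inequalities use only rotations, parity and isospin. They therefore also hold for inclusive η production on an isospin-zero nucleus such as $^{12}$C or $^{16}$O, because the projector on states containing an η commutes with these symmetries. In that case $T$ and $L$ are twice the isovector parts of the nuclear electroproduction cross sections. Fermi motion and η absorption are then included without a nuclear model. The isoscalar photon contribution must be subtracted from the data.

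**Size of the bounds.** We take $m=0$ and keep only the transverse term with $K\le0.9$ GeV, that is, $W\le1.6$ GeV. As empirical input we assume, for $Q^2\le Q_0^2=1.6\ {\rm GeV}^2$,

$$\int dK\,KT\ge I\Big(1-\frac{Q^2}{Q_0^2}\Big),\qquad I=5.5\ \mu{\rm b\,GeV}^2,\qquad \frac{\int dK\,K^2T}{\int dK\,KT}\le0.82\ {\rm GeV}. \tag{19}$$

These values are motivated by photoproduction [12]. On this interval $\int K\,dK=0.155\ {\rm GeV}^2$, and the proton cross section averages more than 12 μb, with its peak near $K=0.79$ GeV. The neutron cross section is about $2/3$ of it, with a nearly opposite amplitude, so $T$ is at least about three times the proton value. The factor $1-Q^2/Q_0^2$ lies below the $Q^2$ dependence of $|A^p_{1/2}-A^n_{1/2}|^2$ in the parametrization of Ref. [6]. The neutron amplitude at $Q^2>0$ is poorly known, and the numbers below are conditional on Eq. (19).

Put $x=uv/|\mathbf q|^2$, where now $uv=1-\omega/E-Q^2/4E^2$. The coefficients of $CKT$ in $\sigma_0$ and $\sigma_1$ are

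$$\kappa_0=\frac{4Q^2x^2}{2x+E^{-2}},\qquad \kappa_1=Q^2(2x+E^{-2}).$$

At fixed $Q^2$, both $uv$ and $1/(\omega^2+Q^2)$ are nonnegative, decreasing and convex in $K$. For the second factor, convexity follows from $\omega^2\ge2KQ^2/M>Q^2/3$. Their product $x$ has the same three properties. So do $\kappa_0$ and $\kappa_1$, which are increasing convex functions of $x$. Jensen's inequality then gives

$$\sigma_i\ge CI\int_0^{Q_1^2}dQ^2\,\Big(1-\frac{Q^2}{Q_0^2}\Big)\,\kappa_i\Big|_{K=0.82\ {\rm GeV}},\qquad CI=1.96\times10^{-40}\ {\rm cm^2\,GeV^{-2}}. \tag{20}$$

We choose $Q_1^2=0.8\ {\rm GeV}^2$ at $E=1.5$ GeV and $Q_1^2=1.6\ {\rm GeV}^2$ for $E\ge2$ GeV, so that the whole $K$ interval is physical. Simpson's rule with step $0.2\ {\rm GeV}^2$ and $M=0.939$ GeV gives the following values, rounded down, in units of $10^{-41}\ {\rm cm}^2$.

| $E$ (GeV) | 1.5 | 2 | 3 | 6 |
|---|---|---|---|---|
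| Lower bound on each of $\sigma_\nu$, $\sigma_{\bar\nu}$ | 0.6 | 1.9 | 4.0 | 6.2 |
| Lower bound on $(\sigma_\nu+\sigma_{\bar\nu})/2$ | 3.1 | 5.1 | 5.7 | 6.6 |

For orientation, the full model of Ref. [7] gives 12.1 in these units for $\nu_\mu$ on a free neutron, averaged over the DUNE flux. The per-nucleon cross section measured by MicroBooNE is $3.22\pm0.84\pm0.86$ [1]. At a few GeV the guaranteed cross sections are thus of a size already observed.

**The omitted form factor.** For the $N^*(1535)$ alone, $A_T=\zeta V_T$ with real ζ. Equation (11) and the normalization of $A_{1/2}$ in Ref. [4] give

$$|\zeta|=\sqrt{\frac{2\pi\alpha\,Q_-}{M(M_R^2-M^2)}}\;\frac{\big|F_A+\frac{M_R+M}{2M}F_T\big|}{|A^p_{1/2}-A^n_{1/2}|}. \tag{21}$$

At $Q^2=0$ take $F_A=0.21$ [4] and $A^p_{1/2}-A^n_{1/2}=0.173\ {\rm GeV}^{-1/2}$ [6]. Then $F_T=0$ gives $|\zeta|=0.13$, whereas $F_T\simeq1$ gives $|\zeta|\simeq1$.

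The transverse rate is proportional to $1+\zeta^2\pm2\zeta b/a$. On resonance at $E=1.5$ GeV and $Q^2=0.4\ {\rm GeV}^2$, one has $b/a=0.875$. Changing ζ from 0.13 to 1 there triples this rate for neutrinos and divides it by three for antineutrinos. The prediction of Ref. [7] for MicroBooNE is 1.45, about half the measured central value, so this freedom should be included before such a difference is interpreted.

G-parity does not remove $F_T$. The operators $\bar R\gamma^\mu\tau^aN+{\rm h.c.}$ and $\partial_\nu(\bar R\sigma^{\mu\nu}\tau^aN+{\rm h.c.})$ transform identically under $P$, $C$, $T$ and isospin, as Dirac and Pauli currents do. Chiral symmetry also allows the term, through $\bar R\sigma^{\mu\nu}f^-_{\mu\nu}N+{\rm h.c.}$, where $f^-_{\mu\nu}$ is the chirally covariant axial field strength.

The $1/N_c$ expansion shows that the term is in fact the leading one. We use the $I_t=J_t$ rule [13]: between ground-state baryons, a term transferring isospin $I_t$ and spin $J_t$ is suppressed by $N_c^{-|I_t-J_t|}$ relative to the leading order. Here $I_t=1$, since the current is an isovector and the η an isoscalar. For an S-wave η, rotations and parity allow only

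$$V^0\propto\boldsymbol\sigma\cdot\hat{\mathbf q},\qquad \mathbf V\propto\boldsymbol\sigma,\ \hat{\mathbf q}\,(\boldsymbol\sigma\cdot\hat{\mathbf q}),\qquad A^0\propto1,\qquad \mathbf A\propto\hat{\mathbf q},\ i\boldsymbol\sigma\times\hat{\mathbf q}.$$

The vector amplitudes and $A_T$ have $J_t=1$ and are unsuppressed. The amplitudes $A_0$ and $A_s$ have $J_t=0$ and are down by $1/N_c$. This agrees with the known decoupling from $\pi N$ of the state that couples to S-wave $\eta N$ [14]. With $F_T=0$, however, Eq. (11) forces

$$\frac{\|A_T\|}{\|A_0\|}=\frac{Q}{M_R+M}=O(1/N_c).$$

The two-form-factor vertex therefore places $A_T$ two powers of $N_c$ below its allowed order.

The leading coefficient need not vanish. Quark-model amplitudes [3,15] contain it implicitly, and in one class of models it can be expressed through the vector current. Consider pointlike Dirac quarks in an arbitrary static hedgehog mean field [16], without recoil or polarization of the field and sea. Let one valence quark move between orbitals of zero grand spin and opposite parity:

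$$\psi_1=\begin{pmatrix}\phi_1\chi\\ i\xi_1\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi\end{pmatrix},\qquad \psi_2=\begin{pmatrix}\phi_2\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi\\ i\xi_2\chi\end{pmatrix},\qquad \tau^a\chi=-\sigma^a\chi.$$

The radial functions are real. In the state χ we have $\langle\sigma^i\rangle=0$, $\langle\sigma^i\sigma^j\rangle=\delta^{ij}$ and $\langle\sigma^i\sigma^j\sigma^k\rangle=i\epsilon^{ijk}$. It follows that

$$\psi_2^\dagger\tau^a\psi_1=-\rho_V\,\hat r^a,\qquad \psi_2^\dagger\alpha^i\tau^a\psi_1=i\big[j_\perp(\delta^{ia}-\hat r^i\hat r^a)+j_\parallel\,\hat r^i\hat r^a\big],$$

$$\psi_2^\dagger\gamma_5\tau^a\psi_1=0,\qquad \psi_2^\dagger\Sigma^i\tau^a\psi_1=-i\rho_A\,\epsilon^{iak}\hat r^k,$$

where $\rho_{V,A}=\phi_1\phi_2\pm\xi_1\xi_2$ and $j_{\perp,\parallel}=\phi_1\xi_2\pm\phi_2\xi_1$. Both $\rho_V^2-\rho_A^2$ and $j_\perp^2-j_\parallel^2$ equal $4\phi_1\phi_2\xi_1\xi_2$. Hence

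$$\rho_A^2(r)=\rho_V^2(r)+j_\parallel^2(r)-j_\perp^2(r). \tag{22}$$

At leading order, projection on nucleon quantum numbers multiplies all these densities by a common factor and contracts the index $a$ with the baryon spin. The axial current is then purely transverse. Its density is fixed up to sign by the isovector electromagnetic densities, whatever the mean field. For nonrelativistic quarks $\rho_A=\rho_V$, which gives $\|A_T\|^2=|\mathbf q|^2L/Q^2$. Equation (22) is a model result, and none of the bounds depends on it.

In summary, Eq. (13) contains everything that electroproduction, PCAC and coupled-channel unitarity imply for the charged-current rates defined in Sec. II. These inputs guarantee the cross sections of Eq. (15) and confine the two beams to the region (17). Narrowing this region requires new information, above all on $F_T$. By Eqs. (5) and (11), the difference between neutrino and antineutrino rates at the resonance is linear in this form factor and would measure it directly.
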